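# Complex orientations in all dimensions and Rokhlin's formula modulo 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viro proved that a real algebraic surface with $H_1(X;\mathbb Z/2)=0$ whose real locus bounds in the complexification has a canonical pair of orientations and a Spin structure. We give necessary and sufficient conditions for the existence and uniqueness of such orientations, in every dimension and with no vanishing hypothesis. We then prove that they satisfy congruence forms of the Rokhlin and Mishachev formulas. These hold for hypersurfaces of odd degree in every dimension, and of degree $2 \bmod 4$ in every odd dimension. Examples show that in odd dimensions $n\ge3$ Rokhlin's formula is not an equality, and that the modulus 8 cannot in general be replaced by 16.

## 1. Introduction

Let $X$ be a connected complex manifold of dimension $n\ge1$, not necessarily compact. Let $c$ be an antiholomorphic involution with fixed set $F\neq\emptyset$, and put $G=\{1,c\}$. Coefficients are $\mathbb Z/2$ unless indicated. We say that $F$ *bounds* if $[F]=0$ in $H^n(X)$.

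### Known results

Rokhlin [R] defined the complex orientations of a bounding curve. For a plane curve of degree $2k$ with $l$ ovals he proved
$$l-2(\Pi^+-\Pi^-)=k^2. \tag{1}$$
Here $\Pi^+$ counts the nested pairs of ovals oriented as the boundary of the domain between them, and $\Pi^-$ counts the other nested pairs. The version for odd degree goes back to Mishachev [Ms].

The main theorem of Viro [V] states that if $X$ is a projective surface, $H_1(X)=0$ and $F$ bounds, then $F$ has a canonical pair of opposite orientations and a Spin structure. There is also a version modulo a curve. Viro sketches a construction in higher dimensions without determining when it is well defined. He also reports that he could not generalize the main applications of complex orientations of curves.

The following later results are relevant.

- Degtyarev [D1] extended the construction to higher dimensions, under homological conditions, in the language of Stiefel orientations. See also Kalinin [K].
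- Mikhalkin [Mk] proved congruences for a related "complex separation" of surfaces. Degtyarev [D2] generalized it to the Pontrjagin–Viro form.
- The survey [DK] lists (1) among the few results on curves with no satisfactory generalization to higher dimensions.
- Zvonilov [Z] announced an extension of (1) to null-homologous hypersurfaces of odd dimension and even degree. I know only the summary of that talk, so I cannot compare it in detail with Theorem 2(b). The summary does not mention hypersurfaces of odd degree.

### Existence and uniqueness

Call an orientation of $F$ *complex* if the oriented $F$ is zero in the Borel–Moore group $H_n^{BM}(X/G;\mathbb Z/4)$. For surfaces this is Viro's description by the fourfold covering [V, §2.2].

Let $\omega$ generate $H^1(G)$, and let $\phi\in H_G^n(X)$ be the equivariant class of $F$. Let $\mathbb Z/4(n)$ be $\mathbb Z/4$ with $c$ acting by $(-1)^n$. The corresponding Bockstein is $\beta=Sq^1+n\omega$.

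**Theorem 1.**

(a) *A complex orientation exists if and only if $\phi\in\beta H_G^{n-1}(X)$.*

(b) *In that case the complex orientations form a torsor under the image of the restriction map*
$$H_G^{n-1}(X;\mathbb Z/4(n))\to H^0\big(F;H^{n-1}(G;\mathbb Z/4(n))\big)=H^0(F;\mathbb Z/2),$$
*which acts by reversing components.*

(c) *Suppose that $F$ bounds, and that for $0<j<n$ the $G$-modules $H^j(X;\mathbb Z/2)$ and $H^j(X;\mathbb Z/4)$ are induced, that is, of the form $M\oplus cM$. Then there are exactly two complex orientations, and they are opposite. If $n\ge2$, there is also a canonical Spin structure.*

Viro's theorem is the case of (c) where $n=2$ and $H^1(X)=0$. When the modules in (c) vanish, I claim no novelty for (c) beyond [V] and [D1]. Parts (a) and (b) need no hypothesis.

### The formula of complex orientations

Put $N=n+1$. Let $X=\{f=0\}\subset P=\mathbb CP^N$ be a smooth real hypersurface of degree $d$ with $F\ne\emptyset$. Say that $X$ is of *type I* if $[F]$ lies in the image of $H^n(P)$. For odd $n$ this means that $F$ bounds. For $n=2$ it means Viro's type $I_{abs}$ or $I_{rel}$. Every $M$-hypersurface is of type I (see §3).

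Choose real coordinates such that $\{x_0=0\}$ is transversal to $X$. The affine part $V\subset\mathbb C^N$ is $(n-1)$-connected. If $X$ is of type I, Theorem 1(c) applied to $V$ gives a pair of complex orientations of $F\cap\mathbb R^N$. This is Viro's orientation modulo a hyperplane section. Fix one of the two.

Put $\varepsilon=0$ where this orientation agrees with the boundary orientation of $W=\{f\ge0\}\subset\mathbb R^N$, and $\varepsilon=1$ elsewhere. A *region* is the closure of a component of $\mathbb RP^N\setminus F$. Put
$$\mathcal M=\bigoplus_{0<j<n}\ker\big(H_j(F)\to H_j(\mathbb RP^N)\big).$$
In the two cases below, $\mathcal M$ carries a canonical quadratic form that vanishes on its radical. It is constructed in §§4–5 without reference to complex orientations. Let $\mu\in\mathbb Z/2$ be its Arf invariant. For curves, $\mathcal M=0$ and $\mu=0$.

**Theorem 2.** *Let $X$ be of type I.*

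(a) *Let $d$ be odd and $n$ arbitrary. Then $\varepsilon$ is constant on each component of $F$. Choose the complex orientation so that $\varepsilon=0$ on the one-sided component $F_0$. For any other component $F_i$, let $D_i$ be the domain that it bounds and that misses $F_0$. Then*
$$\sum_{\varepsilon(F_i)=1}\chi(D_i)\equiv\frac{d^2-1}{8}+\mu\pmod 2.$$

(b) *Let $n$ be odd and $d=2k$ with $k$ odd. Put $W_\pm=\{\pm f\ge0\}\subset\mathbb RP^N$, with the sign of $f$ chosen so that $\chi(W_+)$ is odd. Let $\operatorname{ind}$ be a locally constant integer function on $\mathbb R^N\setminus F$, odd on $W_+$, whose boundary as a chain is $F\cap\mathbb R^N$ with its complex orientation. Then $\operatorname{ind}^2 \bmod 8$ is constant on each region $D$, and*
$$\sum_D\operatorname{ind}(D)^2\chi(D)\equiv k^2+4\mu\pmod 8.$$

The choice of sign in (b) is possible because $\chi(W_+)+\chi(W_-)=1$.

Theorem 2 for $n\ge3$ is the main new result. For $n=1$ it is a reduction of the formulas of Rokhlin and Mishachev. For $n=2$, finer congruences are known in terms of complex separations [Mk].

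**Corollary 3.** *Let $X$ be of type I.*

(a) *Let $n$ and $k$ be odd, let $d=2k$, and let $F$ consist of $l$ mod 2 homology spheres in $\mathbb R^N$. Then (1) holds modulo 8.*

(b) *If $d\equiv\pm3\pmod 8$ and $F$ is connected, then $\mu=1$. In particular, $F$ does not have the mod 2 homology of $\mathbb RP^n$.*

**Proposition 4.** *For every odd $n$ and every $k\ge1$, each of the values $k^2$ and $k^{n+1}$ is taken by $l-2(\Pi^+-\Pi^-)$ on some type I hypersurface of degree $2k$ whose real locus consists of spheres in $\mathbb R^N$.*

This has three consequences for odd $n\ge3$.

- Formula (1) is not an equality.
- If $n\equiv3\pmod4$, it fails modulo 16. Take $k=3$.
- If $d\equiv4\pmod 8$, the left side of (1) modulo 8 is not determined by $n$ and $d$.

I do not treat the case $8\mid d$, or the case where $n$ and $d$ are both even.

### Standard facts used

*Arnold's lemma* [A]. For a middle-dimensional cycle $y$, one has $y\cdot cy\equiv y\cdot\operatorname{Fix}(c)\pmod2$. The proof pairs off the non-real intersection points. It also applies to relative cycles when the boundaries of $y$, $cy$ and $\operatorname{Fix}(c)$ are disjoint.

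*Localization.* For an equivariant class $a$, let $\rho(a)$ be its restriction to the fixed set, with $\omega$ set equal to 1. For compact $X$, the map $\rho:H^r_G(X)\to H^*(F)$ is bijective when $r>2n$. For $a\in H_G^{2n}(X)$ one has $\int_Xa=\int_F\rho(a)\,w(F)^{-1}$.

*Arf invariants.* Let $Q$ be a nondegenerate quadratic form over $\mathbb Z/2$. If $Q$ vanishes on a subspace $I$, it descends to $I^\perp/I$ with the same Arf invariant. For any vector $v$,
$$\operatorname{Arf}\big(y\mapsto Q(y)+v\cdot y\big)=\operatorname{Arf}Q+Q(v).$$
Consequently, if $Q(y)=v\cdot y$ on a Lagrangian subspace, then $\operatorname{Arf}Q=Q(v)$.

## 2. Proof of Theorem 1

Put $X^\circ=X\setminus F$. The manifold $X^\circ/G$ has orientation sheaf $\mathbb Z(n)$. The link of $F$ in $X/G$ at a point $p$ is a projective space $\mathbb RP_p^{n-1}$. An orientation of $T_pF$ orients the normal space $iT_pF$, and so fixes the twisted fundamental class of the link.

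Consider the exact sequence with coefficients $\mathbb Z/4$
$$H_{n+1}^{BM}(X^\circ/G)\to H_n^{BM}(F)\to H_n^{BM}(X/G).$$
By Poincaré duality it gives the following criterion.

> $(*)$ An orientation is complex if and only if some $\xi\in H^{n-1}_G(X^\circ;\mathbb Z/4(n))$ has value 1 on every link.

A class $\xi$ with odd value on every link therefore determines a complex orientation.

**(a)** For $a\in H^r_G(X)$, define $a_0\in H^0(F)$ by $a|_p=a_0(p)\,\omega^r$. The Gysin map $H^0(F)\to H_G^n(X)$ has left inverse $a\mapsto a_0$. The Gysin sequence therefore gives $H_G^{n-1}(X)=H_G^{n-1}(X^\circ)$.

Let $a\in H_G^{n-1}(X)$. Its value on the link at $p$ is $a_0(p)$. Since $\beta\omega^{n-1}=\omega^n$, we have $(\beta a)_0=a_0$. The class $a|_{X^\circ}$ lifts to $\mathbb Z/4(n)$ exactly when $\beta a$ vanishes on $X^\circ$, that is, when $\beta a$ is the Gysin image of $a_0$. Hence it has a lift that is odd on every link exactly when $\beta a=\phi$.

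**(b)** Let $\xi$ and $\xi'$ be odd on all links. Then $\xi-\xi'$ is even on the links, so it vanishes on the normal spheres, which cover the links twice. By the Gysin sequence it extends to a class in $H_G^{n-1}(X;\mathbb Z/4(n))$.

The restriction of any class in this group to a link factors through the injection
$$\mathbb Z/2=H^{n-1}(G;\mathbb Z/4(n))\to H^{n-1}(\mathbb RP^{n-1};\mathbb Z/4(n))=\mathbb Z/4.$$
Adding such a class to $\xi$ thus reverses the orientation exactly at the points where the class is nonzero.

**(c)** Consider the spectral sequence $H^i(G;H^j(X))\Rightarrow H_G^{i+j}(X)$, with coefficients $\mathbb Z/2$ or $\mathbb Z/4(n)$. For $0<j<n$, the terms with $i>0$ vanish and the terms with $i=0$ consist of norms.

Since $[F]=0$, the class $\phi$ comes from $H^n(G)$. Hence $\phi=\omega^n=\beta\omega^{n-1}$. Moreover, $H_G^{n-1}(X)$ is generated by $H^{n-1}(G)$ and by transfers, for both coefficient systems. So the image in (b) consists of the constants. This proves the statement on orientations.

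Let $n\ge2$, and let $\mathrm{Fr}\to F$ be the oriented frame bundle of the normal bundle $\nu\cong TF$, with trivial $G$-action. Relative groups below are those of mapping cylinders. Let $G$ act on the Thom space $MSO(n)$ by $-1$ in the fibres. The Pontryagin–Thom map $X\to MSO(n)$ is equivariant and is covered by $\mathrm{Fr}\to ESO(n)$.

The sum of the equivariant Thom class and $\omega^n$ vanishes on the contractible space $ESO(n)$. It lifts uniquely to $H_G^n(MSO(n),ESO(n))$. The pull-back $\tilde\phi\in H_G^n(X,\mathrm{Fr})$ lifts $\phi+\omega^n=0$. So $\tilde\phi$ is the coboundary of a class
$$\sum_j\delta_j\,\omega^{n-1-j},\qquad\delta_j\in H^j(\mathrm{Fr}).$$
This class is unique up to $\omega^{n-1}$, because mod 2 transfers vanish on spaces with trivial action.

Restrict to $(F,\mathrm{Fr})$. The Thom class restricts to $\sum w_j\omega^{n-j}$. Hence the coboundary of $\delta_1$ is the pull-back of $w_2\in H^2(BSO(n),ESO(n))$. So $\delta_1$ is nonzero on each fibre $SO(n)$, which means that it is a Spin structure. For $n=2$ and $H_1(X)=0$, its value on a framed loop is the linking number of the pushed-off loop with $F$, as in [V, §4.2]. ∎

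## 3. An alternation lemma

From now on $X$ is a smooth hypersurface. Let
$$\mathcal E=\{(x,\theta)\in\mathbb C^N\times\mathbb R/2\pi\mathbb Z:\ f(x)\in e^{i\theta}\,\mathbb R_{\ge0}\}$$
be the oriented real blow-up of $\mathbb C^N$ along $V$. Its boundary is $V\times S^1$, and we identify $V$ with $V\times\{0\}$.

For a relative $N$-cycle $E$ of $(\mathcal E,V)$, let $E^\pm$ be obtained by rotating the boundary through a small positive or negative angle. Define the Seifert pairing $S(E,E')=E\cdot E'^+$. If one of the two cycles is compact, then
$$E\cdot E'^+-E\cdot E'^-=\pm\,\partial E\cdot\partial E'. \tag{2}$$
Indeed, during the rotation the boundaries meet only at angle 0.

Every class in $H_n(V)$ bounds in $\mathcal E$. For $n\ge2$ this holds because $H_n(\mathcal E)\cong H_{n-1}(V)=0$. For $n=1$ it holds because $\theta$ detects $H_1(\mathcal E)$. Absolute cycles in $\mathbb C^N$ have zero intersection. With (2), this shows that
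$$q(\partial E)=S(E,E)\bmod2$$
is a well-defined, $c$-invariant quadratic refinement of the intersection form on $H_n(V)$.

Put $H=\ker(H_n(X)\to H_n(P))$. By the Lefschetz theorem, $H$ is the image of $H_n(V)$, so its intersection form is alternating. Type I means that $[F]\perp H$. On an $M$-hypersurface $c$ acts trivially on mod 2 homology, so Arnold's lemma shows that it is of type I.

Let $A=\{\theta\ne\pi\}\subset\mathcal E$. The fixed set of $c$ in $A$ is $W$. Since $X$ is transversal to infinity, $f$ has finitely many critical points and no bifurcation at infinity. By Lefschetz theory, $A$ is obtained from $V$, up to homotopy, by attaching $N$-cells. So the pair $(A,V)$ is $n$-connected.

Let $G$ act on the unit disc $\Delta^{j+1}\subset\mathbb R\oplus\mathbb R^j$ by $(1,-1)$.

The next lemma is an analogue of Fiedler's alternation rule [F]. It uses the spheres of [V, §4.1]. The idea of combining the Seifert form with conjugation appears in [GZ].

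**Lemma 5.** *Let $X$ be of type I. Let $p,p'\in\partial W$ lie in the same component of $W$. Then there is an equivariant map $E:(\Delta^N,S^n)\to(A,V)$ whose boundary $z$ is transversal to $F$ and sends the two fixed points to $p$ and $p'$. For any such map,*
$$q(z)=\varepsilon(p)+\varepsilon(p').$$

*Proof.* Map $\Delta^1$ to a path in $W$ from $p$ to $p'$. Suppose that the map is defined on $\Delta^j$, with $j\le n$. By $n$-connectedness it extends to the upper half of $\Delta^{j+1}$, with the upper hemisphere going to $V$. Extend it to the lower half by symmetry.

After an equivariant homotopy, $z$ is a normal disc to $F$ near each fixed point. Elsewhere the action on $S^n$ is free, so $z$ can be made transversal to $F$.

We compute the integer $\partial W\cdot z$ modulo 4 in two ways.

*First computation.* Let $F_o$ be $F\cap\mathbb R^N$ with its complex orientation, and let $\xi$ be as in $(*)$. Remove small invariant discs around $z^{-1}(F)$ from $S^n$ and divide by $G$. The resulting manifold maps to $V^\circ/G$.

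Its twisted boundary is a sum of links, with the signs of the intersections. Each fixed point contributes one link, and each free orbit contributes two. Since $\xi$ vanishes on a boundary, $F_o\cdot z\equiv0\pmod4$.

The two points of a free orbit have the same image and the same sign. Hence
$$\partial W\cdot z\equiv2\big(\varepsilon(p)+\varepsilon(p')\big)\pmod4.$$

*Second computation.* The involution multiplies intersection numbers in $\mathcal E$ by $(-1)^N$. It fixes $W$ and sends $E^+$ to $(-1)^nE^-$. Therefore $W\cdot E^-=-W\cdot E^+$, and (2) gives $\partial W\cdot z=\pm2\,W\cdot E^+$. By Arnold's lemma in $A$,
$$W\cdot E^+\equiv E^+\cdot cE^+\equiv E^+\cdot E^-\equiv q(z)\pmod2.$$
Comparing the two computations proves the lemma. ∎

## 4. A quadratic form on $H$

Assume that we are in one of the two cases of Theorem 2. The intersection form on $H$ is then nondegenerate. Put $U=P\setminus X$ and $\Lambda=H_N(P,X)=H^N(U)$. The boundary map $\partial:\Lambda\to H$ is onto.

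In each case we construct a $c$-invariant quadratic refinement $Q$ on $H$, and prove:

- **(Q1)** $Q(z)=q(z)$ for the spheres of Lemma 5;
- **(Q2)** the map $\partial:\Lambda^G\to H^G$ is onto.

### 4.1. Odd degree

Here $\partial$ is an isomorphism, so (Q2) holds.

We show that $q$ descends to a form $Q$ on $H$. The form $q$ is defined for complex $f$ as well. It is locally constant on the connected space of pairs $(f,x_0)$ for which $X$ is smooth and transversal to $\{x_0=0\}$. So we may take $f=x_1^d+\dots+x_N^d-1$.

The group $C_d$ of $d$-th roots of unity acts on $x_1$ and preserves $q$. Since $V/C_d=\mathbb C^n$, the operator $\sum_{g\in C_d}g$ is zero on $H_n(V)$. The form $q$ is additive on the kernel of $H_n(V)\to H$. For $y$ in this kernel,
$$q(y)=d\,q(y)=q\Big(\sum_g gy\Big)=0.$$

Thus $Q$ exists and (Q1) holds. By the same connectedness, $Q$ is independent of the chart and of the equation, and
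$$\operatorname{Arf}Q\ \text{ depends only on }n\text{ and }d. \tag{3}$$
For odd $n$ this is a version of the Kervaire form studied in [W], [B] and [RW]. We do not use their results.

Next we show that
$$Q(F_i)=\chi(D_i)\bmod2\qquad(i\ne0). \tag{4}$$
The form $Q$ is additive on the span of the two-sided components, and these components have even Euler characteristic. So it suffices to prove $Q(\partial D)=\chi(D)$ for a region $D$ disjoint from $F_0$.

On such a region $\mathcal O(1)$ has a nowhere zero real section $s$. Extend $s$ smoothly to a neighbourhood, and put $t=x_0/s$. Choose a vector field $v$ on $D$, tangent to $\partial D$, with $dt(v)>0$ where $t=0$. Extend $iv$ to a vector field on $P$ tangent to $X$, and flow along it for a short time.

On the image $D'$ of $D$, the function $t$ avoids the ray $-i\mathbb R_{\ge0}$. Hence $D'\subset\mathbb C^N$, and $\theta=\arg(f/x_0^d)$ has a continuous real branch on the lift of $D'$ to $\mathcal E$. By rotating the circles of $V\times S^1$ we can therefore move $\partial D'$ into $V\times\{0\}$.

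It follows that $Q(\partial D)$ is the self-intersection of $D$, computed with the boundary pushed in the angular direction around $X$. The normal bundle of $D$ is $iTD$, and this direction is $i$ times the inner normal of $\partial D$. So the self-intersection is $\pm\chi(D)$, which proves (4).

### 4.2. Odd dimension and degree $2k$, with $k$ odd

Put $N=2m$. Let $\pi:Y\to P$ be the double cover $\zeta^2=f$, with deck transformation $\tau$. Let $c_+$ and $c_-=\tau c_+$ be its real structures, with real loci $\pi^{-1}(W_\pm)$.

By the Lefschetz theorem for double covers and an Euler characteristic count, $L=H_N(Y;\mathbb Z)$ is a unimodular lattice of rank $\dim H+2$. The class $\eta=\pi^![\mathbb CP^m]$ has $\eta^2=2$. Put $L_0=\eta^\perp$.

The kernel of $\partial:\Lambda\to H$ has order two and is generated by $[\mathbb CP^m]$. Taking preimages defines an equivariant map $\pi^!:\Lambda\to L/2L$, and
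$$\pi^!E\cdot\pi^!E'=\partial E\cdot\partial E'.$$
Indeed, in general position the intersections off the branch locus come in pairs, and each point of $\partial E\cap\partial E'$ contributes once.

Since $\eta\notin2L$, the map $\pi^!$ is injective. Its image is orthogonal to $\eta$, so by dimension it identifies $\Lambda$ with $L_0/2L_0$. In particular, $L_0$ is even.

For a region $D$, the preimage $R_D=\pi^{-1}(D)$ is a component of the real locus of $c_+$ or $c_-$. It is orientable, because $K_Y=\pi^*\mathcal O(k-N-1)$ and $k-N-1$ is even. Orient it arbitrarily. The involution $\tau$ reverses the orientation, so $R_D\in L_0$. Also $R_D^2=(-1)^m2\chi(D)$.

Put $R=\sum_{D\subset W_+}R_D$. Then $R^2\equiv2\pmod4$, so $[W_+]\neq0$ in $\Lambda$. Since $\partial[W_+]=[F]=0$, we get $[W_+]=[\mathbb CP^m]$ and $R\equiv\eta\pmod{2L}$.

The quadratic form
$$T_R(y)=\tfrac12\,(y^2+R\cdot y)\bmod2$$
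on $L_0/2L_0$ vanishes on $R$. It therefore descends to a $c$-invariant form $Q$ on $H$.

Any other vector of $L_0$ congruent to $\eta$ is $R'=R+2v$ with $v\in L_0$. Then
$$\operatorname{Arf}T_{R'}=\operatorname{Arf}T_R+T_R(v),\qquad R'^2\equiv R^2+8T_R(v)\pmod{16}.$$
So $R^2+8\operatorname{Arf}T_R\bmod16$ is an invariant of $(L,\eta)$. Hence
$$\chi(W_+)+4\operatorname{Arf}Q\bmod8\ \text{ depends only on }n\text{ and }d. \tag{5}$$

If $D\subset W_+$, then $R\cdot R_D=R_D^2$. If $D\subset W_-$, then the isometry $c_+$ fixes $R$ and negates $R_D$, so $R\cdot R_D=0$. Thus
$$Q(\partial D)=0\ \text{ for } D\subset W_+,\qquad Q(\partial D)=\chi(D)\ \text{ for } D\subset W_-. \tag{6}$$

*Proof of (Q1).* Lift the disc $E\subset A$ to $\tilde E\subset Y$ using the principal square root, and put $y=\tilde E-\tau\tilde E\in L_0$. Since $n$ is odd, $c_+y=-y$. So $R\cdot y=0$.

Near the branch locus, $y$ is the product of $z$ with the real axis of the $\zeta$-plane. Push it in the imaginary direction. This gives $y^2=E\cdot E^++E\cdot E^-=2S(E,E)$. Hence $Q(z)=q(z)$.

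*Proof of (Q2).* Let $E\in\Lambda$ have invariant boundary. Then $E+cE$ is $0$ or $[W_+]$. The invariant quadratic form $y^2/2$ on $\Lambda$ has value 1 on $[W_+]$. Its value on $E+cE$ is $\partial E\cdot\partial E=0$. So $E$ is invariant.

## 5. Descent to the real locus

Identify homology with cohomology on $X$ and on $F$ by Poincaré duality. Let $\alpha$ generate $H^1(\mathbb RP^N)$. The total Stiefel–Whitney class $w=w(F)$ is a polynomial in $\alpha$. Put
$$\mathcal K=\ker\big(H_*(F)\to H_*(\mathbb RP^N)\big),\qquad\langle a,b\rangle=\int_Fab\,w^{-1}.$$
The space $\mathcal K$ is graded and is stable under multiplication by $\alpha$.

For $y\in H$, Arnold's lemma gives $Q(y+cy)=y\cdot cy=y\cdot F=0$. Also $((1+c)H)^\perp=H^G$. So $Q$ descends to the nondegenerate space $\hat H=H^G/(1+c)H$, with the same Arf invariant.

The next lemma is in the spirit of Kalinin's spectral sequence [K].

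**Lemma 6.** *Let $\mathcal B=\{a\in H^n_G(X):\rho(a)\in\mathcal K\}$. There is a surjection $\lambda:\mathcal K\to\hat H$, preserving the bilinear forms, which sends $\rho(a)$ to the underlying class of $a$ for every $a\in\mathcal B$.*

*Proof.* Let $\iota:X\to P$ be the inclusion. For $a\in H_G^r(X)$, the excess intersection formula gives
$$\rho(\iota_!a)=\iota_!\big((1+d\alpha)\rho(a)\big).$$
On $H_G^{r+2}(P)$ the map $\rho$ is injective. So $\rho(a)\in\mathcal K$ if and only if $\iota_!a=0$. By the Gysin sequence, this holds if and only if $a$ is the residue of a class in $H_G^{r+1}(U)$.

*The map $\rho:\mathcal B\to\mathcal K$ is onto.* By localization, each element of $\mathcal K$ is $\rho(\operatorname{res}b)$ with $b\in H_G^{r+1}(U)$ and $r$ large. Since $U$ is affine, $H^j(U)=0$ for $j>N$. So $b$ is a power of $\omega$ times a class of degree $N$.

*The map $\mathcal B\to H^G$ is onto.* By (Q2), it suffices to lift invariant classes of $H^N(U)$ to $H_G^N(U)$. The space $U$ is the quotient of the $(N-1)$-connected Milnor fibre $\{f=1\}\subset\mathbb C^{N+1}$ by the free action of $C_d$. So $H^j(U)=H^j(C_d)$ for $j<N$.

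If $d$ is odd, the only obstruction to lifting lies in $H^{N+1}(G)$. It vanishes because $U$ has real points.

If $d\equiv2\pmod4$, let $u\in H^1_G(U)$ be the class of the double cover $(Y,c_+)$. Its powers span $H^j(U)$ for $j<N$. The obstructions therefore vanish if the classes $\omega^{N+1-j}u^j$, for $j<N$, are linearly independent.

We have $\rho(u)=\alpha$ on $W_+$ and $\rho(u)=\alpha+1$ on $W_-$. Suppose that a nonzero polynomial $g$ satisfies $g(\rho(u))=0$. Let $r_0$ and $r_1$ be its orders of vanishing at 0 and 1. Then $\alpha^{r_0}=0$ on $W_+$ and $\alpha^{r_1}=0$ on $W_-$. Hence $\alpha^{r_0+r_1}=0$ on $\mathbb RP^N$, and $\deg g>N$. This proves the independence.

By the localization formula, the two surjections $\mathcal B\to\mathcal K$ and $\mathcal B\to\hat H$ induce the same bilinear form on $\mathcal B$. Since $\hat H$ is nondegenerate, the kernel of the first lies in the kernel of the second. ∎

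**The form on $\mathcal M$.** The quadratic form in Theorem 2 is the restriction of $Q\circ\lambda$ to $\mathcal M\subset\mathcal K$.

Let $\mathcal K_0$ be the space of even sums of points. Let $\mathcal C$ be spanned by $\mathcal K_0$ and the classes $w\,1_{F_i}$ of the two-sided components. Then $\mathcal K=\mathcal C\oplus\mathcal M$. The sum is orthogonal for degree reasons, since $\langle w\,1_{F_i},a\rangle=\int_{F_i}a$.

Hence $\hat H=\lambda\mathcal C\perp\lambda\mathcal M$, and $\mu$ is the Arf invariant of $Q$ on $\lambda\mathcal M$.

The equivariant class of $F_i$ has $\rho=w\,1_{F_i}$. The equivariant class of a sphere $z$ from Lemma 5 has $\rho=[p]+[p']$, because the free orbits of intersection points contribute zero. So
$$\lambda(w\,1_{F_i})=[F_i],\qquad\lambda([p]+[p'])=[z]. \tag{7}$$

In §4.2, reversing $R_D$ changes $Q(y)$ by $[\partial D]\cdot y$. This vanishes on $\lambda\mathcal M$, so the form on $\mathcal M$ is canonical.

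The function $Q\lambda$ is linear on the isotropic space $\mathcal K_0$. So there is a union $\Gamma$ of two-sided components with
$$Q\lambda([p]+[p'])=1_\Gamma(p)+1_\Gamma(p')\qquad\text{for all }p,p'\in F.$$

The subspace $\lambda\mathcal K_0$ is Lagrangian in $\lambda\mathcal C$. Indeed, a union of two-sided components orthogonal to $\mathcal K_0$ is empty or all of $F$. In the latter case $d$ is even and $[F]=0$. On this Lagrangian subspace $Q$ is intersection with $\Gamma$. Therefore
$$\operatorname{Arf}Q=Q(\Gamma)+\mu. \tag{8}$$

Finally, Lemma 5, (Q1) and (7) give
$$1_\Gamma(p)+1_\Gamma(p')=\varepsilon(p)+\varepsilon(p') \tag{9}$$
whenever $p,p'\in\partial W$ lie in the same component of $W$.

## 6. Proof of Theorem 2

### A model hypersurface

We will evaluate the constants in (3) and (5) on one example. Put $k=\lfloor d/2\rfloor$. Take a small smooth real perturbation of the union of $k$ concentric spheres, together with the hyperplane at infinity if $d$ is odd.

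Every real line through the centre meets this hypersurface in $d$ distinct real points. So the projection $X\to\mathbb CP^n$ from the centre is a covering near $F$, and $F$ is the full preimage of $\mathbb RP^n$. In particular, $X$ is of type I. Also $\mathcal M=0$.

Use a chart whose hyperplane at infinity passes through the centre. Then $F\cap\mathbb R^N$ consists of $d$ graphs over $\mathbb R^n$. The $i$-th and $(d+1-i)$-th graphs lie in the same component of $F$.

The class $\xi$ of $(*)$ pulls back from $\mathbb C^n\setminus\mathbb R^n$. So the complex orientation of every graph is the one induced from $\mathbb R^n$, and $\varepsilon$ alternates from one graph to the next.

For odd $d$, the middle graph lies in $F_0$. The sum in Theorem 2(a) is therefore
$$\lceil k/2\rceil\equiv k(k+1)/2=(d^2-1)/8\pmod2.$$

For even $d$ and odd $n$, take $\operatorname{ind}=0$ on the outer region. Then $|\operatorname{ind}|=k$ on the innermost ball, and all other regions have $\chi=0$. The sum in Theorem 2(b) is $k^2$.

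### Part (a)

Replacing $f$ by $-f$ preserves $Q$ and replaces $\varepsilon$ by $\varepsilon+1$. So (9) holds for points on the boundary of any one component of $\mathbb R^N\setminus F$. Since $\mathbb R^N$ is connected, $\varepsilon+1_\Gamma$ is constant.

Thus $\varepsilon$ is constant on the components of $F$, and with our normalization $\varepsilon=1_\Gamma$. By (4) and (8),
$$\sum_{\varepsilon(F_i)=1}\chi(D_i)+\mu\equiv\operatorname{Arf}Q\pmod2.$$
By (3) and the model, the right side equals $(d^2-1)/8$. ∎

### Part (b)

The cycle $\Gamma$ is the mod 2 boundary of a union of regions. Let $B$ be the union of those among them that lie in $W_-$. By (6), $Q(\Gamma)=\chi(B)$.

Let $W'$ be a component of $W$, and let $p\in\partial W'$. On the other side of $p$, the function $\operatorname{ind}$ equals $\operatorname{ind}(W')-(-1)^{\varepsilon(p)}$. By (9), the function
$$\tfrac12\operatorname{ind}+1_B\bmod2$$
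takes the same value on all components of $\{f<0\}\subset\mathbb R^N$ adjacent to $W'$. Since $\mathbb R^N$ is connected, this function is constant on $\{f<0\}$.

So the set where $\operatorname{ind}\equiv2\pmod4$ is the affine part of $B$ or of $W_-\setminus B$. This shows that $\operatorname{ind}^2\bmod8$ is constant on regions. The two sets have Euler characteristics of the same parity, because $\chi(W_-)$ is even. Using (8), we obtain
$$\sum_D\operatorname{ind}(D)^2\chi(D)\equiv\chi(W_+)+4\chi(B)\equiv\chi(W_+)+4\operatorname{Arf}Q+4\mu\pmod8.$$
By (5) and the model, $\chi(W_+)+4\operatorname{Arf}Q\equiv k^2\pmod 8$. ∎

## 7. Consequences and sharpness

**Proof of Corollary 3.** Part (b) follows at once from Theorem 2(a). If $F$ had the homology of $\mathbb RP^n$, then $\mathcal M$ would vanish, since for odd $d$ the map $H_j(F)\to H_j(\mathbb RP^N)$ is onto for $j\le n$.

In part (a) we have $\mathcal M=0$. We first show that the outer region lies in $W_-$. Suppose that it lies in $W_+$. Then $\alpha^{N-1}\ne0$ on $W_+$.

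In $H^N(U)$ we have $[W_-]=[\mathbb RP^N]+[W_+]=0$, since both summands equal $[\mathbb CP^m]$. So the equivariant class of $W_-$ is $\omega$ times a class of degree $N-1$. Its image under $\rho$ is therefore $g(\rho(u))$ for a polynomial $g$ of degree less than $N$. This image vanishes on $W_+$, which forces $g=0$. But it has constant term 1 on $W_-$, a contradiction.

We may thus take $\operatorname{ind}=\sum_i\sigma_i1_{D_i}$, where $\sigma_i=\pm1$ and the $D_i\subset\mathbb R^N$ are the compact domains bounded by the components. Alexander duality gives $\chi(D_i)=1$. A nested pair is counted in $\Pi^+$ exactly when its two signs differ. Hence
$$\sum_D\operatorname{ind}(D)^2\chi(D)=\sum_{i,j}\sigma_i\sigma_j\,\chi(D_i\cap D_j)=l-2(\Pi^+-\Pi^-),$$
and Theorem 2(b) applies. ∎

Part (b) also shows that the term $\mu$ cannot be omitted. For example, it equals 1 for a cubic surface with 27 real lines.

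**Proof of Proposition 4.** The model of §6 gives the value $k^2$. For the other value, consider the finite morphism
$$\Phi=(x_0^k:g_1:\dots:g_N):P\to P,\qquad g_i=\prod_{r=1}^k(x_i-rx_0).$$
Over a small neighbourhood of the origin it is a covering with $k^N$ sheets, all invariant under $c$.

Let $X_0$ be a generic real quadric whose real locus is a small ellipsoid around the origin. By Bertini's theorem, $X=\Phi^{-1}(X_0)$ is smooth of degree $2k$. Its real locus is the full transversal preimage of the ellipsoid, and consists of $k^N$ unnested spheres.

An odd-dimensional quadric has no middle cohomology. So $[F]=0$, even with integer coefficients. Here $l-2(\Pi^+-\Pi^-)=k^{n+1}$. ∎
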